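\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\MIT}{\mathrm{MIT}}
\newcommand{\CHI}{\mathrm{CHI}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The optimal Hijazi inequality for the MIT condition]{The Optimal Hijazi Inequality for the MIT Bag Boundary Condition}
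\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant in the conformal lower bound for the eigenvalues of the Dirac operator under the Riemannian $\MIT$ bag condition, on the conformal class of the hemisphere in every dimension. It is the constant of the whole sphere. In particular $|\lambda|^2\Area>4\pi$ on every Riemannian disc, which doubles Raulot's bound. The method also gives sharp estimates for chiral conditions of arbitrary angle. In the other conformal classes of positive Yamabe invariant, we show that the known conformal bound is never optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda$ be an eigenvalue of the Dirac operator $D$ of a closed Riemannian spin manifold $(M^n,g)$ with scalar curvature $R$. Friedrich's inequality \cite{Fri80} reads $\lambda^2\geq\frac{n}{4(n-1)}\inf R$. For $n\geq3$, Hijazi \cite{Hij86} replaced $\inf R$ by the first eigenvalue of the conformal Laplacian, and B\"ar \cite{Bar92} obtained $\lambda^2\Area\geq4\pi$ for all metrics on the two-sphere.

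When $M$ has a boundary, Hijazi, Montiel and Rold\'an \cite{HMR02} extended Friedrich's inequality to several elliptic boundary conditions. Two of these are local and conformally invariant: the condition $\CHI$ given by a chirality operator, and the $\MIT$ bag condition, whose eigenvalues are not real. For both of them, Raulot \cite{Rau06} proved that
\begin{equation}\label{raulot}
|\lambda|^2\geq\frac{n}{4(n-1)}\,\mu_1(L)\quad(n\geq3),\qquad
|\lambda|^2\geq\frac{2\pi}{\Area(M^2,g)}\quad(n=2).
\end{equation}
Here $\mu_1(L)$ is the first eigenvalue of the conformal Laplacian with its conformal Robin condition, and $M^2$ has genus $0$ and connected boundary. In terms of the Yamabe invariant $Y(M)$, it follows for $n\geq3$ that
\begin{equation}\label{raulotY}
|\lambda|^2\,\vol(M,g)^{\frac2n}\geq\frac{n}{4(n-1)}\,Y(M).
\end{equation}
Let $\omega_n$ be the volume of the unit sphere $\Sp^n$. On the conformal class of the hemisphere $\Sp^n_+$, the right-hand side of (\ref{raulotY}) is $\frac{n^2}{4}(\omega_n/2)^{2/n}$.

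Under the $\CHI$ condition the hemisphere realizes equality. Under the $\MIT$ condition, \cite{Rau06} shows that (\ref{raulot}) is strict, without deciding whether the constants can be raised. Ji and Lin \cite{JL19} obtained such estimates for Dirac bundles, and Zhang \cite{Zha26} recently extended (\ref{raulotY}) to weighted problems, with the same constant. A refinement of Friedrich's inequality involving $\im\lambda$ is known when the mean curvature is positive \cite{Rau05}.

We show that for the $\MIT$ condition the volume of the hemisphere should be replaced by that of the whole sphere. Denote by $\Sp^n_r$ a closed geodesic ball of radius $r\in(0,\pi)$ in $\Sp^n$, and put
\begin{equation}\label{Omega}
\Omega_n(\alpha)=2^{n-1}\omega_{n-1}\int_0^1\big(u(1-u\cos^2\alpha)\big)^{\frac n2-1}du .
\end{equation}
One has $\Omega_n(\alpha)\geq\Omega_n(0)=\omega_n$, and $\Omega_2\equiv4\pi$. The boundary conditions are defined in Section~\ref{prelim}.

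\begin{theorem}\label{main}
Let $(M^n,g)$, $n\geq2$, be conformally equivalent to $\Sp^n_+$. For $n=2$, this covers every compact oriented surface of genus $0$ with non-empty connected boundary.
\begin{itemize}
\item[1)] Under the $\MIT$ condition, every eigenvalue $\lambda$ of $D$ satisfies
\begin{equation}\label{mainmit}
|\lambda|^2\,\vol(M,g)^{\frac2n}>\frac{n^2}{4}\,\Omega_n(\arg\lambda)^{\frac2n}\geq\frac{n^2}{4}\,\omega_n^{\frac2n}.
\end{equation}
For $n=2$, this is
\[
|\lambda|^2>\frac{4\pi}{\Area(M^2,g)}.
\]
The constant $\frac{n^2}{4}\omega_n^{2/n}$ is optimal in every dimension: it is approached on $\Sp^n_r$ as $r\to\pi$.
\item[2)] Let $n$ be even and $0<r<\pi$. Under the chiral condition $\CHI_r$, the eigenvalues of $D$ are real and non-zero. The positive ones satisfy
\begin{equation}\label{mainchi}
\lambda^2\,\vol(M,g)^{\frac2n}\geq\frac{n^2}{4}\,\vol(\Sp^n_r)^{\frac2n},
\end{equation}
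and the negative ones satisfy the same inequality with $\pi-r$ in place of $r$. Equality in (\ref{mainchi}) is attained on $\Sp^n_r$.
\end{itemize}
\end{theorem}

The condition $\CHI_{\pi/2}$ is the $\CHI$ condition, for which (\ref{mainchi}) is Raulot's estimate. For $n=2$, the conditions $\CHI_r$ are those of graphene quantum dots. With $B=\min(\tan\frac r2,\cot\frac r2)$, Theorem~\ref{main} gives $\lambda^2\Area\geq4\pi B^2/(1+B^2)$. This improves, for $B<1$, the bound $2\pi B^2$ of Benguria, Fournais, Stockmeyer and Van Den Bosch \cite{BFSV17} for planar domains. For flat simply connected domains and $r=\pi/2$, the sharp bound is the Faber--Krahn inequality of Ammari and Qiu \cite{AQ26}. Note that in the analysis literature this self-adjoint condition is also called the MIT bag condition. We follow the terminology of \cite{HMR02,Rau06}.

Our second result concerns arbitrary manifolds.

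\begin{theorem}\label{general}
Let $(M^n,g)$, $n\geq3$, be a connected compact Riemannian spin manifold with non-empty boundary and $Y(M)>0$. Impose the $\MIT$ condition.
\begin{itemize}
\item[1)] If $Y(M)<Y(\Sp^n_+)$, there is $\delta>0$ such that, for every metric $\bar g$ conformal to $g$, every eigenvalue $\lambda$ of the Dirac operator of $\bar g$ satisfies
\[
|\lambda|^2\,\vol(M,\bar g)^{\frac2n}\geq\frac{n}{4(n-1)}\,Y(M)+\delta .
\]
\item[2)] If $n=3$, every eigenvalue satisfies $(\re\lambda)^2+\frac34(\im\lambda)^2\geq\frac38\,\mu_1(L)$.
\item[3)] The factor $\frac{n}{4(n-1)}$ in (\ref{raulot}) cannot be replaced by a larger constant depending only on $n$.
\end{itemize}
\end{theorem}

By \cite{Esc92,BC14} and the positive mass theorem for spin manifolds, $Y(M)<Y(\Sp^n_+)$ unless $M$ is conformally a hemisphere. So the two theorems show that (\ref{raulotY}) is optimal for the $\MIT$ condition in no conformal class of positive Yamabe invariant.

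The spinorial Reilly formula used in \cite{Rau06} bounds $\|D\psi\|/\|\psi\|$, and for this quotient the hemisphere constant is the right one (Remark~\ref{norm}). To prove Theorem~\ref{main}, we bound instead the numerical range of the inverse of $D$. We pass to a half-space, translate its boundary, and follow the top eigenvalue of a self-adjoint operator along the motion. Its derivative is controlled by a sharp interpolation inequality for harmonic spinors. For $n=2$, that inequality goes back to G\'erard and Grellier \cite{GG10} and Pocovnicu \cite{Poc11}. For $n\geq3$, we deduce it from inequalities of Hang, Wang and Yan \cite{HWY08} and of Bolley, Cordero-Erausquin, Fujita, Gentil and Guillin \cite{BCFGG20}.

\section{Spin manifolds and local boundary conditions}\label{prelim}

The facts recalled here can be found in \cite{HMR02,Rau06}. We write $\gamma$ for the Clifford multiplication, so that $\gamma(X)$ is skew-Hermitian and $\gamma(X)^2=-|X|^2$. The Dirac operator is $D=\sum_j\gamma(e_j)\na_{e_j}$. Let $\nu$ be the inner unit normal and $H$ the mean curvature of $\pa M$, with $H=1$ for the Euclidean unit ball. Green's formula is
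\begin{equation}\label{green}
\int_M\la D\psi,\varphi\ra-\int_M\la\psi,D\varphi\ra=-\int_{\pa M}\la\gamma(\nu)\psi,\varphi\ra .
\end{equation}
We have $D^2=\na^*\na+\frac R4$. The twistor operator $P_X\psi=\na_X\psi+\frac1n\gamma(X)D\psi$ satisfies $|\na\psi|^2=|P\psi|^2+\frac1n|D\psi|^2$ and $\sum_j\gamma(e_j)P_{e_j}\psi=0$. The last relation and the Cauchy--Schwarz inequality give $|P_{e_1}\psi|^2\leq(n-1)\sum_{j\geq2}|P_{e_j}\psi|^2$. This is the refined Kato inequality (see \cite{CGH00})
\begin{equation}\label{kato}
|P_X\psi|^2\leq\frac{n-1}{n}\,|P\psi|^2\qquad\text{for }|X|=1 .
\end{equation}
The boundary Dirac operator
\begin{equation}\label{DS}
D^{\mathbf S}\psi=\frac{n-1}{2}H\psi-\gamma(\nu)D\psi-\na_\nu\psi
\end{equation}
involves only tangential derivatives and anticommutes with $\gamma(\nu)$.

The \emph{$\MIT$ bag condition} is
\[
i\gamma(\nu)\psi=\psi\quad\text{along }\pa M .
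\]
Its eigenspinors are smooth and its eigenvalues have positive imaginary part \cite{HMR02}. The opposite choice of sign is reduced to this one by changing $\gamma$ into $-\gamma$.

If $n$ is even, the chirality operator $G$ given by the complex volume element splits each spinor as $\psi=\psi^++\psi^-$. For $0<r<\pi$, the \emph{condition $\CHI_r$} is
\[
\psi^-=\tan\tfrac r2\;\gamma(\nu)\psi^+\quad\text{along }\pa M .
\]
It implies $\la\gamma(\nu)\psi,\psi\ra=0$, so its eigenvalues are real by (\ref{green}). For $r=\pi/2$ it reads $\gamma(\nu)G\psi=\psi$.

If $\bar g=w^2g$, the two spinor bundles are isometrically identified, and
\begin{equation}\label{conf}
\overline D\,\Psi=\lambda\Psi\quad\Longleftrightarrow\quad D\psi=\lambda w\psi,\qquad\text{where }\psi=w^{\frac{n-1}{2}}\Psi .
\end{equation}
Both boundary conditions are preserved. Finally, for $n\geq3$, let
\[
Q(u)=\int_M\Big(\frac{4(n-1)}{n-2}|\na u|^2+Ru^2\Big)+2(n-1)\int_{\pa M}Hu^2 .
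\]
Then $\mu_1(L)=\inf Q(u)/\|u\|^2_{L^2}$ and $Y(M)=\inf Q(u)/\|u\|^2_{L^{2n/(n-2)}}$.

\section{The Dirac operator on the half-space}\label{half}

Let $\HH=\{x=(x',x_n)\in\R^n:x_n>0\}$, with inner normal $\nu=e_n$, and let $\bar x=(x',-x_n)$. Spinor fields on $\HH$ are maps into a fixed spinor module. We set
\[
p=\frac{2n}{n+1},\qquad q=\frac{2n}{n-1}.
\]
For $f\in L^p(\HH)$, define
\[
\cC f(x)=-\frac{1}{\omega_{n-1}}\int_\HH\frac{\gamma(x-y)}{|x-y|^n}f(y)\,dy,\qquad
\cT f(x)=-\gamma(e_n)\,\cC f(\bar x).
\]
If $f$ is extended by zero, $\cC$ is the Fourier multiplier $i\gamma(\xi)/|\xi|^2$ on $\R^n$, that is, the inverse of $D$. The map $\chi\mapsto\gamma(e_n)\chi(\bar x)$ anticommutes with $D$. Hence
\begin{equation}\label{basic}
D\cC f=f,\quad D\cT f=0\quad\text{on }\HH,\qquad \cC f=\gamma(\nu)\cT f\quad\text{along }\pa\HH .
\end{equation}
The kernel of $\cT$ is
\begin{equation}\label{kernel}
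\frac{1}{\omega_{n-1}}\,\frac{x_n+y_n+\gamma(e_n)\gamma(x'-y')}{\big(|x'-y'|^2+(x_n+y_n)^2\big)^{n/2}} .
\end{equation}
The kernels of $\cC$ and $\cT$ are Hermitian and bounded in norm by a multiple of $|x-y|^{1-n}$. By the Hardy--Littlewood--Sobolev inequality, both operators are bounded from $L^p(\HH)$ to $L^q(\HH)$. So, for real $h\in L^{2n}(\HH)$, the operators $h\cC h$ and $h\cT h$ are bounded and self-adjoint on $L^2(\HH)$, and they depend continuously on $h$ in operator norm. They are compact when $h$ is bounded with bounded support.

For a spinor field $\varphi$ on $\HH$, we write
\[
A(\varphi)=\int_{\pa\HH}|\varphi|^2,\qquad E(\varphi)=\int_\HH|\na\varphi|^2 .
\]

\begin{lemma}\label{ident}
Let $f\in L^2(\HH)$ have bounded support and let $\varphi=\cT f$. Then $\cC f$ and $\varphi$ are locally $H^1$ up to the boundary, $A(\varphi)$ and $E(\varphi)$ are finite, and
\[
\int_\HH\la\varphi,f\ra=A(\varphi),\qquad
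\int_\HH\la\pa_n\varphi,f\ra=-E(\varphi),\qquad
\re\int_\HH\la\pa_n\cC f,f\ra=0 .
\]
In particular, $\cT$ is non-negative.
\end{lemma}

\begin{proof}
The multiplier of $\pa_j\cC$ is $-\xi_j\gamma(\xi)/|\xi|^2$, which is bounded and skew-Hermitian. This gives $\na\cC f\in L^2(\R^n)$, hence $E(\varphi)<\infty$, and the third identity.

Now take the unitary Fourier transform in $x'$ only. The kernel (\ref{kernel}) is a combination of the Poisson kernel and its conjugates, so
\begin{equation}\label{fourier}
\hat\varphi(\xi,x_n)=e^{-|\xi|x_n}\hat\varphi_0(\xi),\qquad
\hat\varphi_0(\xi)=\Pi(\xi)\int_0^\infty e^{-|\xi|s}\hat f(\xi,s)\,ds ,
\end{equation}
where $\Pi(\xi)=\frac12\big(1-i\gamma(e_n)\gamma(\xi)/|\xi|\big)$ is an orthogonal projection. By Plancherel's theorem,
\[
\int_\HH\la\varphi,f\ra=\int|\hat\varphi_0|^2=A(\varphi),\qquad
-\int_\HH\la\pa_n\varphi,f\ra=\int|\xi||\hat\varphi_0|^2=E(\varphi).\qedhere
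\]
\end{proof}

Let $(M,g)$ be as in Theorem~\ref{main}. Stereographic projection from a boundary point identifies $M$, with that point removed, with $(\overline\HH,w^2dx^2)$. Here $w$ is smooth, positive and $O((1+|x|)^{-2})$, and $\int_\HH w^n=\vol(M,g)$. By (\ref{conf}), an eigenspinor becomes a non-zero solution of
\begin{equation}\label{flat}
D\psi=\lambda w\psi\quad\text{on }\HH,\qquad|\psi|=O\big((1+|x|)^{1-n}\big),
\end{equation}
which is smooth up to the boundary and satisfies the same boundary condition.

\begin{lemma}\label{rep}
Let $\psi$ be such a solution and let $f=\lambda w\psi$.
\begin{itemize}
\item[1)] Under the $\MIT$ condition, $\psi=\cC f-i\cT f$.
\item[2)] Under the $\CHI_r$ condition, $\psi=\cC f+t\,\cT f^+-t^{-1}\cT f^-$, where $t=\cot\frac r2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\psi_1$ be the right-hand side and $\varphi=\cT f$. Since $|f|=O((1+|x|)^{-n-1})$, the field $\psi_1$ is continuous on $\overline\HH$ and $O((1+|x|)^{1-n})$. By (\ref{basic}), $D\psi_1=f$.

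In the first case $\psi_1=(\gamma(\nu)-i)\varphi$ along $\pa\HH$, which satisfies the $\MIT$ condition. In the second case $\cT$ commutes with $G$, so along $\pa\HH$
\[
\psi_1^+=\gamma(\nu)\varphi^-+t\varphi^+,\qquad
\psi_1^-=\gamma(\nu)\varphi^+-t^{-1}\varphi^-=t^{-1}\gamma(\nu)\psi_1^+ .
\]
Thus $\chi=\psi-\psi_1$ satisfies $D\chi=0$ and the boundary condition. Its decay allows us to apply (\ref{green}), to the pair $(\chi,\chi)$ in the first case and to $(\chi^+,\chi^-)$ in the second. Each time we find $\chi=0$ along $\pa\HH$. The components of $\chi$ are harmonic and tend to zero at infinity, so $\chi=0$.
\end{proof}

\section{An interpolation inequality for harmonic spinors}

\begin{proposition}\label{GN}
Let $n\geq2$, let $f\in L^\infty(\HH)$ have bounded support, and let $\varphi=\cT f$. Then
\begin{equation}\label{gn}
\int_{\pa\HH}|\varphi|^q\leq\frac{2}{n-1}\Big(\frac{A(\varphi)}{\omega_{n-1}}\Big)^{\frac1{n-1}}E(\varphi).
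\end{equation}
\end{proposition}

For $n\geq3$ we need two scalar inequalities. The first is the theorem of Hang, Wang and Yan \cite{HWY08}: if $u\in L^{2(n-1)/(n-2)}(\pa\HH)$ and $\tilde u$ is its Poisson extension, then
\begin{equation}\label{hwy}
\frac{n}{\omega_{n-1}}\int_\HH|\tilde u|^{\frac{2n}{n-2}}\leq\Big(\frac{1}{\omega_{n-1}}\int_{\pa\HH}|u|^{\frac{2(n-1)}{n-2}}\Big)^{\frac{n}{n-1}} .
\end{equation}
The second is a case of the trace inequalities of \cite{BCFGG20}. We need its explicit constant, so we include a proof by the mass transport method of \cite{CNV04,BCFGG20}.

\begin{lemma}\label{trace}
Let $v\in H^1(\HH)$ be non-negative, continuous on $\overline\HH$ and of bounded support. Then
\[
\int_{\pa\HH}v^q\leq\frac{2n}{(n-1)^2}\Big(\frac{n}{\omega_{n-1}}\int_\HH v^q\Big)^{\frac1n}\int_\HH|\na v|^2 .
\]
\end{lemma}

\begin{proof}
Assume $v\neq0$ and put $d=n-1$, $I=\int_{\pa\HH}v^q$, $N=\int_\HH v^q$ and $F=\int_\HH|\na v|^2$. For $0<s<s'$, consider the convex set $K=\{z:z_n\geq s,\ |z|\leq s'\}$ and let $J=\int_K|z|^{-2n}dz$. Choose $c>0$ such that the densities
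\[
m_0=v^{2(q-1)}\ \text{on }\HH,\qquad m_1=c^{n+1}|z|^{-2n-2}\ \text{on }K
\]
have the same mass. Note that $m_0^{n/(n+1)}=v^q$.

By the theorems of Brenier and McCann (see \cite[Chapters 2 and 4]{Vil03}), there is a convex function $\Phi$ on $\R^n$, with $\na\Phi\in K$ almost everywhere, whose gradient pushes $m_0$ forward to $m_1$. Moreover $m_0=m_1(\na\Phi)\det\na^2\Phi$ almost everywhere on $\{m_0>0\}$, where $\na^2\Phi$ is the Alexandrov Hessian. The arithmetic-geometric mean inequality for $n+1$ numbers gives
\[
c^nJ=\int_Km_1^{\frac n{n+1}}=\int_\HH v^q(\det\na^2\Phi)^{\frac1{n+1}}\leq\frac1{n+1}\int_\HH v^q\,(1+\tr\na^2\Phi).
\]
The mollifications of $\Phi$ are convex and have gradient in $K$, so their $x_n$-derivative is at least $s$. Integrating by parts with them and using Fatou's lemma, we obtain
\[
\int_\HH v^q\tr\na^2\Phi\leq-sI+q\int_\HH v^{q-1}|\na v||\na\Phi|\leq-sI+q\,(Fc^{n+1}J)^{\frac12},
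\]
because $\int m_0|\na\Phi|^2=\int m_1|z|^2=c^{n+1}J$. By Young's inequality,
\begin{align*}
q\,(Fc^{n+1}J)^{\frac12}&=2n\,(c^nJ)^{\frac{n+1}{2n}}\Big((F/d^2)^{\frac nd}J^{-\frac1d}\Big)^{\frac d{2n}}\\
&\leq(n+1)c^nJ+d\,(F/d^2)^{\frac nd}J^{-\frac1d}.
\end{align*}
Therefore $sI\leq N+d\,(F/d^2)^{n/d}J^{-1/d}$. Inversion maps $\{z_n>s\}$ onto a ball of radius $1/(2s)$, so $J\to\frac{\omega_{n-1}}{n}(2s)^{-n}$ as $s'\to\infty$. We get
\[
I\leq\frac Ns+d\,k\,s^{\frac1d},\qquad k=\Big(\frac{2F}{d^2}\Big)^{\frac nd}\Big(\frac{n}{\omega_{n-1}}\Big)^{\frac1d}.
\]
The choice $s=(N/k)^{d/n}$ gives $I\leq nN^{1/n}k^{d/n}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{GN}]
The field $\varphi$ is continuous on $\overline\HH$ and $O((1+|x|)^{1-n})$.

Suppose $n\geq3$. Since $D\varphi=0$, we have $P\varphi=\na\varphi$, and (\ref{kato}) yields
\begin{equation}\label{kato2}
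\big|\na|\varphi|\big|^2\leq\frac{n-1}{n}|\na\varphi|^2 .
\end{equation}
Let $k=\frac{n-2}{n-1}$. The components of $\varphi$ are harmonic, so where $\varphi\neq0$
\[
\dive\na|\varphi|^k=k|\varphi|^{k-2}\Big(|\na\varphi|^2-\frac{n}{n-1}\big|\na|\varphi|\big|^2\Big)\geq0 .
\]
Thus $|\varphi|^k$ is subharmonic on $\HH$. It tends to zero at infinity, so it lies below the Poisson extension of its boundary values. By (\ref{hwy}),
\begin{equation}\label{carleman}
\Big(\frac{n}{\omega_{n-1}}\int_\HH|\varphi|^q\Big)^{\frac1n}\leq\Big(\frac{A(\varphi)}{\omega_{n-1}}\Big)^{\frac1{n-1}} .
\end{equation}
Apply Lemma~\ref{trace} to $v=(|\varphi|-\eps)_+$ and let $\eps\to0$. With (\ref{kato2}) and (\ref{carleman}), this gives (\ref{gn}).

Suppose $n=2$. We use the argument of \cite{GG10,Poc11}. Let $u_1,u_2$ be the components of $\varphi|_{\pa\HH}$ along the two eigenlines of $i\gamma(e_2)\gamma(e_1)$. By (\ref{fourier}), each $\hat u_j$ is supported in a half-line with endpoint $0$. If $\hat u$ is supported in $[0,\infty)$, then
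\[
\big|\widehat{u^2}(\xi)\big|^2=\frac1{2\pi}\Big|\int_0^\xi\hat u(\eta)\hat u(\xi-\eta)\,d\eta\Big|^2\leq\frac{\xi}{2\pi}\int_0^\xi|\hat u(\eta)|^2|\hat u(\xi-\eta)|^2d\eta .
\]
Integrating in $\xi$, and arguing in the same way for the other half-line, we find
\[
\int|u_j|^4\leq\frac1\pi A_jE_j,\qquad A_j=\int|\hat u_j|^2,\quad E_j=\int|\xi||\hat u_j|^2 .
\]
The triangle and Cauchy--Schwarz inequalities now give
\[
\Big(\int_{\pa\HH}|\varphi|^4\Big)^{\frac12}\leq\sum_j\Big(\frac{A_jE_j}{\pi}\Big)^{\frac12}\leq\Big(\frac{A(\varphi)E(\varphi)}{\pi}\Big)^{\frac12},
\]
which is (\ref{gn}) because $\omega_1=2\pi$.
\end{proof}

\section{Moving the boundary}

For $t\geq0$, set
\begin{equation}\label{Theta}
\Theta(t)=2^n\omega_{n-1}\int_t^\infty\frac{\tau^{n-1}}{(1+\tau^2)^n}\,d\tau .
\end{equation}
By stereographic projection, $\Theta(\cot\frac r2)=\vol(\Sp^n_r)$ and $\Theta(0)=\omega_n$. The substitution $(1+\tau^2)^{-1}=u\cos^2\alpha$ shows that
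\begin{equation}\label{ThetaOmega}
\Theta(|\tan\alpha|)=|\cos\alpha|^n\,\Omega_n(\alpha)\qquad(\cos\alpha\neq0).
\end{equation}
Theorem~\ref{main} rests on the following estimate.

\begin{proposition}\label{key}
Let $w\in L^n(\HH)$ be non-negative and let $t\geq0$. For both signs, as operators on $L^2(\HH)$,
\begin{equation}\label{keyineq}
w^{\frac12}\,(\pm\,\cC+t\,\cT)\,w^{\frac12}\leq\frac2n\,\Theta(t)^{-\frac1n}\,\|w\|_{L^n(\HH)} .
\end{equation}
\end{proposition}

\begin{proof}
Replacing $\gamma$ by $-\gamma$ changes $\cC$ into $-\cC$ and leaves $\cT$ unchanged, so we only treat the plus sign. By continuity and homogeneity it is enough to prove the following: if $t_0>0$, $h\in C_c^\infty(\R^n)$ is real, and $w=h^2$ satisfies
\[
\delta:=\Big(\frac n2\Big)^n\Theta(t_0)-\int_\HH w^n>0,
\]
then $h(\cC+t_0\cT)h\leq1$.

\smallskip
\emph{Step 1: a family of operators.} For $s\geq0$, let $h_s(x)=h(x+se_n)$ and $w_s=h_s^2$. The function $\Theta$ is a decreasing diffeomorphism from $(0,\infty)$ onto $(0,\omega_n)$. We may therefore define a $C^1$ function $t(s)\geq t_0$ by
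\[
\Big(\frac n2\Big)^n\Theta(t(s))=\delta+\int_\HH w_s^n .
\]
Then $t(0)=t_0$, and differentiation gives
\begin{equation}\label{ode}
t'=\frac{(1+t^2)^n}{n^n\,\omega_{n-1}\,t^{n-1}}\int_{\pa\HH}w_s^n .
\end{equation}
The operators
\[
\cK(s)=h_s\big(\cC+t(s)\cT\big)h_s
\]
are compact and self-adjoint on $L^2(\HH)$. They are $C^1$ in $s$ for the operator norm and vanish for large $s$. Let $\Lambda(s)$ be the top of the spectrum of $\cK(s)$, a continuous function of $s$.

Assume that $\Lambda(0)>1$, and fix $\eps>0$ with $\Lambda(0)>1+\eps$. Let $s_0$ be the largest solution of $\Lambda(s)=1+\eps e^{-s}$, and let $\eta$ be a unit eigenvector of $\cK(s_0)$ for $\Lambda(s_0)$. We have $(\cK(s)\eta,\eta)\leq1+\eps e^{-s}$ for $s\geq s_0$, with equality at $s_0$. Hence
\begin{equation}\label{negative}
(\cK'(s_0)\eta,\eta)<0 .
\end{equation}

\smallskip
\emph{Step 2: the derivative.} From now on $h,w,t,t',\Lambda$ denote the values at $s_0$. Put
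\[
f=h\eta,\qquad\varphi=\cT f,\qquad\psi=\cC f+t\varphi .
\]
The eigenvalue equation is $h\psi=\Lambda\eta$, so $w\psi=\Lambda f$. In particular $f$ has bounded support and $|f|\leq C\,|x|^{1-n}*|f|$. Finitely many applications of Young's convolution inequality show that $f$ is bounded.

Since $\pa_sh_s=\pa_nh_s$, Lemma~\ref{ident} and an integration by parts give
\begin{align*}
(\cK'(s_0)\eta,\eta)&=2\re\int_\HH\la\psi,(\pa_nh)\eta\ra+t'A(\varphi)\\
&=\frac1\Lambda\int_\HH(\pa_nw)|\psi|^2+t'A(\varphi)\\
&=-\frac1\Lambda\int_{\pa\HH}w|\psi|^2-2\re\int_\HH\la\pa_n\psi,f\ra+t'A(\varphi)\\
&=-\frac1\Lambda\int_{\pa\HH}w|\psi|^2+2tE(\varphi)+t'A(\varphi).
\end{align*}

\smallskip
\emph{Step 3: its sign.} Along $\pa\HH$ we have $\psi=(\gamma(\nu)+t)\varphi$, so $|\psi|^2=(1+t^2)|\varphi|^2$. We use in turn H\"older's inequality, Proposition~\ref{GN}, equation (\ref{ode}) and Young's inequality:
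\begin{align*}
\int_{\pa\HH}w|\psi|^2&\leq(1+t^2)\Big(\int_{\pa\HH}w^n\Big)^{\frac1n}\Big(\int_{\pa\HH}|\varphi|^q\Big)^{\frac{n-1}n}\\
&\leq(1+t^2)\Big(\frac{A(\varphi)}{\omega_{n-1}}\int_{\pa\HH}w^n\Big)^{\frac1n}\Big(\frac{2E(\varphi)}{n-1}\Big)^{\frac{n-1}n}\\
&=\big(n\,t'A(\varphi)\big)^{\frac1n}\Big(\frac{2n\,tE(\varphi)}{n-1}\Big)^{\frac{n-1}n}\\
&\leq t'A(\varphi)+2tE(\varphi).
\end{align*}
As $\Lambda>1$, Step 2 now gives $(\cK'(s_0)\eta,\eta)\geq0$. This contradicts (\ref{negative}), so $\Lambda(0)\leq1$.
\end{proof}

\begin{remark}
For $t=0$, Proposition~\ref{key} is a dual form of the Hijazi--B\"ar inequality on the conformal class of $\Sp^n$ (compare \cite{Amm03}), which we have not used. The angle $\operatorname{arccot}t(s)$ plays the part of a Pr\"ufer angle.
\end{remark}

\section{The conformal class of the hemisphere}

We now prove Theorem~\ref{main}. Let $w$ and $\psi$ be as in (\ref{flat}). Then $\|w\|_{L^n}=\vol(M,g)^{1/n}$, and $\eta=w^{1/2}\psi$ is a non-zero element of $L^2(\HH)$.

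\begin{proof}[Proof of (\ref{mainmit})]
Write $\lambda=|\lambda|e^{i\alpha}$ with $0<\alpha<\pi$. Consider the self-adjoint operators
\[
S_1=w^{\frac12}(\cos\alpha\;\cC+\sin\alpha\;\cT)w^{\frac12},\qquad
S_2=w^{\frac12}(\sin\alpha\;\cC-\cos\alpha\;\cT)w^{\frac12}.
\]
Since $S_1+iS_2=e^{i\alpha}w^{1/2}(\cC-i\cT)w^{1/2}$, Lemma~\ref{rep} says that
\begin{equation}\label{S12}
(S_1+iS_2)\eta=|\lambda|^{-1}\eta .
\end{equation}
Proposition~\ref{key} with $t=|\tan\alpha|$, together with (\ref{ThetaOmega}), gives
\[
S_1\leq m:=\frac2n\,\Omega_n(\alpha)^{-\frac1n}\,\vol(M,g)^{\frac1n}.
\]
The case $\alpha=\pi/2$ of this operator inequality follows by continuity in $\alpha$. Pairing (\ref{S12}) with $\eta$ and taking real parts, we get $|\lambda|^{-1}\leq m$.

If equality held, we would have $((m-S_1)\eta,\eta)=0$ with $m-S_1\geq0$, and so $S_1\eta=m\eta$. Then (\ref{S12}) would give $S_2\eta=0$, that is
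\[
\sin\alpha\;\cC(w\psi)=\cos\alpha\;\cT(w\psi)\quad\text{on }\HH .
\]
Applying $D$ and using (\ref{basic}), we would find $\sin\alpha\;w\psi=0$, which is false. So the inequality is strict.
\end{proof}

\begin{proof}[Proof of (\ref{mainchi})]
Let $t=\cot\frac r2$. By Lemma~\ref{rep}, $\lambda\neq0$ and $\lambda^{-1}$ is an eigenvalue of $w^{1/2}(\cC+Z\cT)w^{1/2}$, where $Z$ acts by $t$ on positive spinors and by $-t^{-1}$ on negative ones. The operator $\cT$ is non-negative and commutes with $G$, so
\[
-t^{-1}\cT\leq Z\cT\leq t\,\cT .
\]
If $\lambda>0$, apply Proposition~\ref{key} to $\cC+t\cT$. If $\lambda<0$, apply it to $-\cC+t^{-1}\cT$, noting that $t^{-1}=\cot\frac{\pi-r}{2}$.
\end{proof}

It remains to prove the two optimality statements.

\begin{proposition}\label{caps}
\leavevmode
\begin{itemize}
\item[1)] For $r$ close to $\pi$, there are $\MIT$ eigenvalues $\lambda_r$ on $\Sp^n_r$ such that $\lambda_r\to n/2$ as $r\to\pi$.
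\item[2)] For even $n$, the number $n/2$ is an eigenvalue on $\Sp^n_r$ under the $\CHI_r$ condition.
\end{itemize}
\end{proposition}

\begin{proof}
Identify $\Sp^n_r$ with the ball $\{|x|\leq\tan\frac r2\}$ carrying the metric $w^2dx^2$, where $w=2/(1+\tau^2)$ and $\tau=|x|$. Fix a constant spinor $\sigma\neq0$ and look for solutions of $D\psi=\lambda w\psi$ of the form
\[
\psi=\big(u(\tau)+v(\tau)\gamma(x/\tau)\big)\sigma .
\]
The equation holds if $u'=\lambda wv$ and $(\tau^{n-1}v)'=-\lambda w\tau^{n-1}u$. We therefore solve the Volterra system
\[
u(\tau)=1+\lambda\int_0^\tau wv\,ds,\qquad v(\tau)=-\lambda\int_0^\tau\Big(\frac s\tau\Big)^{n-1}wu\,ds .
\]
Since $\int_0^\infty w=\pi$, iteration gives a unique continuous solution. It is entire in $\lambda$ and satisfies $|u|+|v|\leq e^{\pi|\lambda|}$. The corresponding $\psi$ is a continuous weak solution on $\R^n$, hence smooth. As $\tau\to\infty$, we have $v\to0$ and $u\to u_\infty(\lambda)$, locally uniformly in $\lambda$, where $u_\infty$ is entire and $u_\infty(0)=1$. For $\lambda=n/2$ the solution is
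\begin{equation}\label{killing}
u=(1+\tau^2)^{-\frac n2},\qquad v=-\tau u ,
\end{equation}
so $u_\infty(n/2)=0$.

Here $\nu=-x/\tau$, and the $\MIT$ condition holds if $u-iv=0$ at $\tau=\tan\frac r2$. This entire function of $\lambda$ converges to $u_\infty$ as $r\to\pi$. By Hurwitz's theorem it has zeros $\lambda_r\to n/2$.

For the second assertion, take $\sigma$ of positive chirality and use (\ref{killing}). Then $\psi^-=-\gamma(x)\psi^+$, which along the boundary is the condition $\CHI_r$.
\end{proof}

As $\vol(\Sp^n_r)\to\omega_n$ when $r\to\pi$, the proof of Theorem~\ref{main} is complete.

\begin{remark}\label{norm}
In the coordinates just used, $\psi=(1+\tau^2)^{-n/2}(1-i\gamma(x))\sigma$ satisfies the $\MIT$ condition on $\{\tau=1\}$, and $D\psi=\frac{in}{2}w(1+\tau^2)^{-n/2}(1+i\gamma(x))\sigma$. It defines a spinor field $\Psi$ on $\Sp^n_+$ with $\|D\Psi\|_{L^2}=\frac n2\|\Psi\|_{L^2}$. So no lower bound for this quotient on $\MIT$ spinor fields can give (\ref{mainmit}).
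\end{remark}

\section{The other conformal classes}

In this section $n\geq3$, and we prove Theorem~\ref{general}. To a spinor field $\psi$ we attach the function $\rho=|\psi|^2$ and the real vector field $V$ defined by
\[
g(V,X)=-\la i\gamma(X)\psi,\psi\ra .
\]
Put $W=V/\rho$ where $\rho\neq0$, and $W=0$ elsewhere. Then $|W|\leq1$, and $|W|$ is conformally invariant. If $D\psi=\lambda w\psi$ with $w$ real, and $\psi$ satisfies the $\MIT$ condition, then
\begin{equation}\label{current}
\dive V=2(\im\lambda)\,w\rho\quad\text{on }M,\qquad g(V,\nu)=-\rho\quad\text{along }\pa M .
\end{equation}

We follow the proof of Hijazi's inequality by the refined Kato inequality \cite{CGH00}, and keep an extra term that appears when $\lambda$ is not real.

\begin{proposition}\label{remainder}
Let $D\psi=\lambda\psi$ under the $\MIT$ condition, and let $b=\im\lambda$. Then $U=|\psi|^{\frac{n-2}{n-1}}$ belongs to $H^1(M)$ and
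\begin{equation}\label{rem}
Q(U)+\frac{4b^2}{n(n-1)}\int_M|W|^2U^2\leq\frac{4(n-1)}{n}|\lambda|^2\int_MU^2 .
\end{equation}
\end{proposition}

\begin{proof}
Write $d=n-1$ and $J=\frac12\na\rho-bV$. The formula $D^2=\na^*\na+\frac R4$ and (\ref{current}) give
\[
\dive J=|\na\psi|^2+\Big(\frac R4-\re(\lambda^2)-2b^2\Big)\rho=|P\psi|^2+\Big(\frac R4-\frac dn|\lambda|^2\Big)\rho .
\]
Along $\pa M$, the spinors $\psi$ and $D^{\mathbf S}\psi$ lie in opposite eigenspaces of $i\gamma(\nu)$, so they are orthogonal. By (\ref{DS}), $\frac12\pa_\nu\rho=(\frac d2H-b)\rho$, and therefore $g(J,\nu)=\frac d2H\rho$.

Next, $\re\la P_X\psi,\psi\ra=g(\frac12\na\rho-\frac bnV,X)$. With $\rho_\eps=\rho+\eps$, inequality (\ref{kato}) implies
\[
\rho_\eps|P\psi|^2\geq\frac nd\Big|\frac12\na\rho-\frac bnV\Big|^2=\frac1d\,g(\na\rho,J)+\frac{n-2}{4d}|\na\rho|^2+\frac{b^2}{nd}|V|^2 .
\]
Integrate $\dive(\rho_\eps^{-1/d}J)$ over $M$. The terms in $g(\na\rho,J)$ cancel, and we are left with
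\begin{multline*}
\int_M\rho_\eps^{-\frac nd}\Big(\frac{n-2}{4d}|\na\rho|^2+\frac{b^2}{nd}|V|^2\Big)\\
+\int_M\Big(\frac R4-\frac dn|\lambda|^2\Big)\rho\,\rho_\eps^{-\frac1d}+\frac d2\int_{\pa M}H\rho\,\rho_\eps^{-\frac1d}\leq0 .
\end{multline*}
The first term is $\frac{d}{n-2}\int|\na U_\eps|^2$, where $U_\eps=\rho_\eps^{(n-2)/(2d)}$. So $U_\eps$ is bounded in $H^1$ and converges uniformly to $U$. Letting $\eps\to0$ and multiplying by $4$ gives (\ref{rem}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
1) Suppose the assertion fails. Then there are metrics $w_k^2g$ of volume $1$ and eigenvalues $\lambda_k$ with $\limsup|\lambda_k|^2\leq\frac{n}{4(n-1)}Y(M)$. Let $\psi_k$ be corresponding solutions of $D\psi_k=\lambda_kw_k\psi_k$, normalized by $\|U_k\|_{L^{2n/(n-2)}}=1$. All quantities now refer to $g$, and $b_k=\im\lambda_k$. Proposition~\ref{remainder} for the metric $w_k^2g$, the conformal covariance of $Q$ and H\"older's inequality give
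\begin{align*}
Y(M)&\leq Q(U_k)+\frac{4b_k^2}{n(n-1)}\int_Mw_k^2|W_k|^2U_k^2\\
&\leq\frac{4(n-1)}{n}|\lambda_k|^2\int_Mw_k^2U_k^2\leq\frac{4(n-1)}{n}|\lambda_k|^2 .
\end{align*}
Consequently
\begin{equation}\label{limits}
Q(U_k)\to Y(M),\qquad\int_Mw_k^2U_k^2\to1,\qquad b_k^2\int_Mw_k^2|W_k|^2U_k^2\to0 .
\end{equation}

When $0<Y(M)<Y(\Sp^n_+)$, normalized minimizing sequences for $Y(M)$ are precompact in $H^1$, and non-negative minimizers are smooth and positive up to the boundary \cite{Che84,Esc92}. Passing to a subsequence, $U_k\to U>0$ in $H^1$. The second limit in (\ref{limits}) and the uniform convexity of $L^{n/2}$ then give $w_k\to w:=U^{2/(n-2)}$ in $L^n$. By the Sobolev and trace embeddings, $\rho_k=U_k^{2(n-1)/(n-2)}$ converges to $\rho:=U^{2(n-1)/(n-2)}$ in $L^{n/(n-1)}(M)$ and in $L^1(\pa M)$.

Integrating (\ref{current}), we find
\[
2b_k=\frac{\int_{\pa M}\rho_k}{\int_Mw_k\rho_k}\longrightarrow2b:=\frac{\int_{\pa M}\rho}{\int_Mw\rho}>0 .
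\]
The third limit in (\ref{limits}) now shows that $W_k\to0$ almost everywhere, along a further subsequence. As $|W_k|\leq1$, we get $V_k=\rho_kW_k\to0$ in $L^1$. Passing to the limit in $\dive V_k=2b_kw_k\rho_k$ in the sense of distributions gives $0=2bw\rho$, a contradiction.

\smallskip
2) For $n=3$ the spinor bundle has rank $2$, and the $i\gamma(e_j)$ are Pauli matrices up to sign. Hence $|V|=\rho$. Then (\ref{rem}) gives $\mu_1(L)+\frac23b^2\leq\frac83|\lambda|^2$, which is the claim.

\smallskip
3) By Proposition~\ref{caps}, it is enough to show that $\liminf\mu_1(L)\geq n(n-1)$ on $\Sp^n_{\pi-\eps}$ as $\eps\to0$. Fix $\mu<n(n-1)$. On $\Sp^n$, the operator $L-\mu$ has a positive Green function $\Gamma$ with pole at the centre of the removed ball. As a function of the distance $s$ to the pole, $\Gamma\sim cs^{2-n}$ and $\Gamma'\sim-(n-2)cs^{1-n}$, with $c>0$. The boundary of $\Sp^n_{\pi-\eps}$ has $H=-\cot\eps$ and $\nu=\pa_s$, so for small $\eps$
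\[
-\frac{2}{n-2}\pa_\nu\Gamma+H\Gamma\sim c\,\eps^{1-n}>0 .
\]
A positive first eigenfunction $u$ of $Q$ satisfies $Lu=\mu_1(L)u$ and $-\frac{2}{n-2}\pa_\nu u+Hu=0$. Green's identity gives
\[
(\mu_1(L)-\mu)\int u\,\Gamma=2(n-1)\int_{\pa\Sp^n_{\pi-\eps}}u\Big(-\frac{2}{n-2}\pa_\nu\Gamma+H\Gamma\Big)>0 .
\]
So $\mu_1(L)>\mu$ for small $\eps$.
\end{proof}

\begin{remark}
Some questions are not settled here. The constant $\delta$ in Theorem~\ref{general} comes from compactness, and we do not know the optimal bound in the other conformal classes. On surfaces, we do not know whether $|\lambda|$ can be replaced by $|\re\lambda|$ in Theorem~\ref{main}, nor whether the bound $4\pi$ persists for planar domains with holes. We have also not classified the equality cases in (\ref{mainchi}). For $r=\pi/2$ this is done in \cite{Rau06,Zha26}.
\end{remark}

\end{document}
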